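# One higher symmetry forces linearity: scalar lattice and evolution equations in two or more space dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a genuinely multidimensional scalar evolution equation, on a lattice or in the continuum, that has one local higher symmetry is linear after a point or contact transformation. The nonlinearity is an arbitrary analytic function. Neither the order nor the range of the equation or of the symmetry is restricted. We prove the same for Newton's equations on a lattice. Consequently, energy and momentum are the only possible translation-invariant local conservation laws of an anharmonic scalar crystal in dimension at least two.

## 1. Introduction

Peng and Hydon [1] determined the form of point symmetries of differential-difference equations. They also proved Noether's theorems for generalized symmetries, with any number of lattice directions. This leaves a basic question: which equations have generalized symmetries other than the classical ones?

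In one space dimension there is a rich classification theory [2, 3, 4]. In higher dimensions the standard integrable equations, such as KP, are nonlocal in evolutionary form, and so are their higher symmetries [5]. The main previous results on the absence of *local* higher symmetries are the following.

- For general evolution equations in several variables, symmetries are linear in their leading orders, and there is a necessary condition for an infinite-dimensional symmetry algebra [6].
- Higher symmetries have been excluded for particular equations, including nonlinear Poisson equations in at least three variables [7] and the vacuum Einstein equations [8].
- Zakharov and Schulman [9] derived perturbative obstructions from resonant wave interactions.
- In quantum theory there is the Coleman–Mandula theorem [10], and there are recent results for nearest-neighbour spin systems (see [11] and its references).

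I know of no earlier classification that allows an arbitrary nonlinearity and arbitrary order or range. We prove one here.

**Conventions.** Functions are meromorphic germs at a fixed base point, each depending on finitely many variables. They form a field $K$. On a lattice, the base point has all $u_n$ equal and all velocities $p_n=\dot u_n$ zero. Thus rational functions and real-analytic functions on $\mathbb R^N$ are included. We write $u=u_0$ and $p=p_0$. Lattice functions do not depend explicitly on $n$, and $S^n$ is the shift by $n\in\mathbb Z^d$.

A *symmetry* is a function $g\in K$ that solves the linearized equation, that is, the characteristic of a generalized symmetry. Transformations are local, near a generic point. "Linear" allows an inhomogeneous term.

The *stencil* of a lattice function $f$ is the set of $a\in\mathbb Z^d$ with $f_a:=\partial f/\partial u_a\ne0$. We call $f$ *multidimensional* if its stencil contains two linearly independent vectors.

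**Theorem A.** Let $f(t,[u])$ be multidimensional. Then either a point transformation $w_n=\varphi(t,u_n)$ makes $\dot u_n=S^nf$ linear, or every symmetry is a point symmetry $\tau(t)f+\psi(t,u)$.

**Theorem B.** Let $f([u])$ be multidimensional and nonlinear. Then every symmetry $g([u],[p])$ of $\ddot u_n=S^nf$ has the form $c_0p+c_1u+c_2$, with constant $c_i$.

**Corollary.** Suppose also that $f=-\delta W/\delta u$ for an analytic potential density $W([u])$. Modulo constants and difference divergences, every analytic conserved density $\rho([u],[p])$ is a linear combination of $\frac12p^2+W$ and $p$.

This covers all Fermi–Pasta–Ulam–Tsingou, Klein–Gordon and rotor lattices with analytic anharmonic potentials in dimension $d\ge2$. It also covers many-body interactions of any finite range.

**Theorem C.** Let $u_t=f(t,x,[u])$, with $x=(x^1,\dots,x^d)$, be a partial differential equation of order $m\ge2$. Suppose that its principal symbol
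$$a(\xi)=\sum_{|\alpha|=m}\frac{\partial f}{\partial u_\alpha}\,\xi^\alpha$$
is not a multiple of a power of a linear form. Suppose also that no contact transformation preserving $t$ makes the equation linear. Then:

1. Every symmetry of order at least $2$ has order $m$, and its principal symbol is a $K$-multiple of $a$.
2. If the $\partial a/\partial\xi_i$ are linearly independent over $K$, which is automatic for $d=2$, then every symmetry is a contact symmetry $\tau(t)f+\psi(t,x,u,\nabla u)$.

The dimensional hypotheses cannot be dropped. The Volterra and Toda chains have collinear stencils. The local multidimensional KdV equation of Lou, Hao and Jia [12], which has higher symmetries, has symbol $(\xi_1+u\xi_2+u^2\xi_3)^3$. We do not treat systems, or equations mixing discrete and continuous space variables.

**Method.** The Hessian of $f$ defines an obstruction to the existence of a local connection invariant under the flow, in the manner of an Atiyah class. Every symmetry annihilates this obstruction. In higher dimensions a coprimality argument makes it vanish, and the resulting connection linearizes the equation.

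The resonance polynomials and the cubic test in Section 4 come from the perturbative symbolic method [3, 9, 13]. Here they are used without expanding about a solution. Lemma 6 is inspired by Shephard's criterion for indecomposable polytopes [14].

## 2. The Hessian equation

Let $r\in\{1,2\}$ be the order in time, so $r=2$ only in Theorem B. Let $k\subset K$ consist of the functions of $t$ alone if $r=1$, and of the constants if $r=2$. Let $D$ be the total time derivative on the equation. A dot on an operator or tensor means that $D$ is applied to its coefficients.

A symmetry $g$ defines a derivation $E$ with $Eu=g$. It annihilates $t$ and $x$, and commutes with $D$ and with the shifts or total space derivatives $D_i$.

Let $d$ denote the differential with $t,x$ fixed. Let $\Omega$ be the $K$-vector space with basis the $du_n$ (and the $dp_n$ if $r=2$), or the $du_\alpha$. Put $M=\Omega\otimes_K\Omega$. The shifts act on these spaces, and $D,E,D_i$ act as Lie derivatives. Write
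$$df=A\,du,\qquad dg=B\,du,\qquad B=B_0+B_1D,$$
where $A,B_0,B_1$ are spatial difference or differential operators, and $B_1=0$ if $r=1$. Define
$$L=D^r-A,\qquad Y=E-B,\qquad \tilde Y=Y-2\dot B_1 .$$
Let $f'',g''\in M$ be the Hessians.

**Lemma 1.** We have
$$LY=\tilde YL,\qquad Lg''=\tilde Yf''. \tag{1}$$

*Proof.* Expanding shows that $LY-\tilde YL=\sum_{j<r}C_jD^j$ for spatial operators $C_j$. This operator kills $du$, because $L\,du=Y\,du=0$. Hence all $C_j$ vanish.

Define $\nabla:\Omega\to M$ by $\nabla(\phi\,\theta)=d\phi\otimes\theta$ for basis forms $\theta$. The maps $\mathsf F=[\nabla,D]$ and $\mathsf G=[\nabla,E]$ commute with all spatial operators. The Jacobi identity gives $[D,\mathsf G]=[E,\mathsf F]$. For $r=1$, applying this to $du$ gives the second identity.

For $r=2$ we have $\mathsf F\,du=0$, $\mathsf F\,dp=f''$ and $\mathsf G\,du=g''$. Applying the Jacobi identity to $du$ gives $\mathsf G\,dp=Dg''+B_1f''$. Applying it to $dp$ then gives
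$$D(Dg''+B_1f'')-Ag''=Ef''-(B_0+\dot B_1)f'',$$
as required. ∎

For $r=1$ we also admit $g=g_0+\tau f$, where $g_0$ is a symmetry and $\tau\in k$. In that case we take $E=E_0+\tau D$ and $\tilde Y=Y+\dot\tau$. Then $[D,E]=\dot\tau D$, and (1) still holds.

Our aim is to solve
$$L\Gamma+f''=0,\qquad \Gamma\in M. \tag{$\star$}$$

Given a grading of $M$, the *leading part* of an element or operator is its nonzero homogeneous component of highest degree.

**Lemma 2.** Suppose $L,Y,\tilde Y$ have leading parts $L_0,Y_0,Y_0$. Suppose $L_0$ is injective and $Y_0$ is injective on $M/L_0M$. Then for every $T\in M$, the leading part of $f''+LT$ lies in $L_0M$.

*Proof.* By (1), $L_0$ and $Y_0$ commute. Also $P=f''+LT$ and $Q=g''+YT$ satisfy $\tilde YP=LQ$. So their leading parts satisfy either $Y_0P_0=0$ or $Y_0P_0=L_0Q_0$. In both cases $P_0\in L_0M$. ∎

For $r=1$ we regard tensors as multilinear operators, with $du_n(v)=S^nv$ and $du_\alpha(v)=D^\alpha v$. Then
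$$(LT)(v_1,\dots,v_s)=\dot T(v_1,\dots,v_s)+\sum_iT(\dots,Av_i,\dots)-A\,T(v_1,\dots,v_s). \tag{2}$$
There is a similar formula for $Y$. So $L$ and $Y$ obey the Leibniz rule for substitution of one tensor into another.

**Lemma 3.** Let $r=1$ and let $\Gamma$ solve $(\star)$. Let $\Phi$ be a $t$-dependent point or contact transformation whose first two variations satisfy $\Phi''=\Phi'\circ\Gamma$. Then $\Phi$ makes the equation linear.

*Proof.* The new right-hand side $F$ satisfies $F(\Phi(u))=\partial_t\Phi+\Phi'f$. Varying once gives $F'\Phi'=\dot\Phi'+\Phi'A$. Varying again and substituting $\Phi''=\Phi'\Gamma$ gives
$$F''(\Phi'v,\Phi'w)=\Phi'\big((L\Gamma+f'')(v,w)\big)=0.\qquad∎$$

## 3. Lattices

### 3.1 Weights

For $\lambda\in\mathbb R^d$, let $h(\lambda)$ be the maximum of $\lambda\cdot a$ over the stencil together with $0$. For $a\ne0$, let $C_a$ be the open cone on which $a$ is the unique maximizer. Call $a$ a *vertex* if $C_a\ne\emptyset$, and call the points of these cones *regular*. Two distinct vertices cannot lie on one ray from $0$.

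Regular points are dense in $U=\{h>0\}$. The set $U$ is a union of open half-spaces, two of which have independent normals. Hence **$U$ is connected and its convex hull is $\mathbb R^d$**.

Give $du_n$ the $\lambda$-weight $\lambda\cdot n$, give $dp_n$ the weight $\lambda\cdot n+h(\lambda)/2$, and give $K$ weight zero. The convex hull property implies:
$$\text{a one-form of weight}\le0\text{ for every regular }\lambda\text{ lies in }K\,du. \tag{3}$$

The operator $D$ raises weights by at most $h(\lambda)/r$. For $\lambda\in C_a$ its leading part $\delta$ is a $K$-linear bijection commuting with shifts. It satisfies $\delta^rdu=\alpha\,du$, where $\alpha=f_aS^a$.

For $\boldsymbol\lambda=(\lambda_1,\lambda_2)$, grade $M$ using $\lambda_i$ on the $i$-th factor. Put $\lambda_3=\lambda_1+\lambda_2$, so that $S^n$ has weight $\lambda_3\cdot n$ on $M$. We write $\delta_i$ for $\delta$ acting on the $i$-th factor. The operator $L$ is a finite sum of homogeneous operators, each of weight at most $\max_i h(\lambda_i)$.

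For $i=1,2,3$ and each vertex $a$, define the open *chamber*
$$N_{i,a}=\{\boldsymbol\lambda:\ \lambda_i\in C_a,\ \ h(\lambda_i)>h(\lambda_j)\text{ for }j\ne i\}.$$
Throughout a chamber $N$, the leading part $L_N$ of $L$ is one fixed bijection: $\delta_1^r$, $\delta_2^r$ or $-\alpha$.

A *formal tensor* is a possibly infinite $K$-linear combination of basis tensors. It is *$\boldsymbol\lambda$-finite* if it has only finitely many terms above each given weight. For a chamber $N$, the series
$$\Gamma_N=-\sum_{j\ge0}(1-L_N^{-1}L)^jL_N^{-1}f''$$
is a formal solution of $(\star)$. It is $\boldsymbol\lambda$-finite for every $\boldsymbol\lambda\in N$.

**Lemma 4.** Let $\boldsymbol\lambda$ lie in the closure of a chamber $N$. Then the $\boldsymbol\lambda$-leading part $L_0$ is injective on $M$. If $\boldsymbol\lambda$ is rational, every $\boldsymbol\lambda$-finite formal solution $\Gamma$ of $(\star)$ equals $\Gamma_N$.

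*Proof.* Fix $\boldsymbol\nu\in N$. The $\boldsymbol\nu$-leading part of $L_0$ is $L_N$, so $L_0$ is injective on $\boldsymbol\nu$-finite tensors.

The operator $1-L_N^{-1}L$ does not raise $\boldsymbol\lambda$-weights. So for rational $\boldsymbol\lambda$, the weights in $\Gamma-\Gamma_N$ are bounded above and discrete. If this difference were nonzero, its leading part would be a nonzero $\boldsymbol\nu$-finite tensor killed by $L_0$. ∎

### 3.2 From one resonant point to a local solution

Call a rational $\boldsymbol\lambda$ *resonant* if it is of one of the following types:

- **(I)** $\lambda_1,\lambda_3$ lie in the same cone $C_a$, and $h(\lambda_1)=h(\lambda_3)>h(\lambda_2)$.
- **(II)** $\lambda_i\in C_{a_i}$ for $i=1,2,3$, and $h(\lambda_1)=h(\lambda_2)=h(\lambda_3)$.

A point of type I lies in the closures of $N_{1,a}$ and $N_{3,a}$.

At a point of type II,
$$(a_1,0),\ (0,a_2),\ (a_3,a_3)\ \text{ are not collinear}. \tag{4}$$
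Otherwise $a_3=sa_1=(1-s)a_2$ for some $s$. By symmetry assume $s>0$. Then $s=1$, since both $a_1$ and $a_3$ are vertices, and so $a_3=0$, which is false. By (4), a point of type II lies in the closure of each $N_{i,a_i}$.

**Lemma 5.** Points of type II exist.

*Proof.* For fixed $a_i$ the conditions are rational linear equations and strict inequalities, so a real solution suffices. Restrict to a generic plane in $\mathbb R^d$. There $\{h\le1\}$ is a convex polygonal region containing no line. Its boundary $\Sigma$ is connected, being the radial image of the connected set $\{h>0\}$. All points of $\Sigma$ other than its corners are regular.

Fix an edge $F$ of $\Sigma$, lying on the line $\lambda\cdot a=1$, and let $\lambda_3\in F$. The function $\lambda_1\mapsto h(\lambda_3-\lambda_1)$ on $\Sigma$ vanishes at $\lambda_3$. It is at least $1$ at a point of $\Sigma$ orthogonal to $a$; such a point exists because the region contains no line. Hence $\lambda_3=\lambda_1+\lambda_2$ for some $\lambda_1,\lambda_2\in\Sigma$.

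If all three points are regular for some $\lambda_3$, we are done. Otherwise, after relabelling, there are infinitely many $\lambda_3\in F$ for which $\lambda_2$ is one fixed corner and $\lambda_1$ lies on one fixed edge. That edge is parallel to $F$. Since $\lambda_1\cdot a=1-\lambda_2\cdot a\ge0$, it is $F$ itself.

Thus $F$ contains two points differing by $(1+\varepsilon)\lambda_2$ for some $\varepsilon>0$. Slide this pair along $F$ until one of them is a corner, shared with a nonparallel edge $F'$. One of the two-dimensional convex sets $\pm(F-F')$ then contains both $0$ and a point where $h>1$. Its interior therefore contains a regular point of $\Sigma$. That point is a difference of two regular points of $\Sigma$. ∎

**Lemma 6.** If $(\star)$ has a formal solution $\Gamma$ that is $\boldsymbol\lambda$-finite at one resonant point, then $\Gamma\in M$.

*Proof.* The points at which $\Gamma$ is finite form a convex cone. Let $O$ be its interior. By Lemma 4, $O$ contains every chamber that it meets, and every chamber whose closure contains the given resonant point. Call a vertex $a$ *good* if $N_{1,a}\cup N_{3,a}\subset O$.

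*Some vertex is good.* This is immediate for type I. For type II, note that $\lambda_1\cdot a_3=h(\lambda_3)-\lambda_2\cdot a_3\ge0$. So for small $s>0$, the point $\nu=\lambda_1+s\lambda_3$ lies in $C_{a_1}$ and satisfies $\nu\cdot a_3>0$. For small $\varepsilon>0$,
$$(\lambda_1,-\varepsilon\nu)\in N_{1,a_1},\qquad (s\lambda_3,\varepsilon\nu)\in N_{3,a_3}.$$
Their sum $(\nu,0)$ lies in $O$. It also lies in the closures of $N_{1,a_1}$ and $N_{3,a_1}$, so $a_1$ is good.

*Every vertex is good.* Let $a$ be good, and let $\lambda\in U\cap\overline{C_a}\cap\overline{C_{a'}}$. Choose $\lambda'\in C_a$ with $h(\lambda')=h(\lambda)$, so close to $\lambda$ that $h(\pm(\lambda-\lambda'))<h(\lambda)$. In this paragraph use $(\lambda_1,\lambda_3)$ as coordinates. For large $R$ and then small $\varepsilon$, the point $(\lambda',\lambda)$ is the midpoint of
$$((1-R\varepsilon)\lambda',\ \lambda+\varepsilon\lambda')\in N_{3,a}\quad\text{and}\quad((1+R\varepsilon)\lambda',\ \lambda-\varepsilon\lambda')\in N_{1,a}.$$
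So it lies in $O$. It also lies in the closure of $N_{3,a'}$, as one sees by adding a small element of $C_{a'}$ to $\lambda$. Hence $N_{3,a'}\subset O$. Exchanging the indices $1$ and $3$ gives $N_{1,a'}\subset O$. Since $U$ is connected, all vertices are good.

In the original coordinates, $N_{3,a}\supset C_a\times C_a$. So $\overline O$ contains $U\times0$ and $0\times U$. By convexity $O=\mathbb R^{2d}$. Thus $\Gamma$ is finite at $\boldsymbol\lambda=0$, which means that it has finitely many terms. ∎

**Lemma 7.** Suppose $(\star)$ has a solution in $M$. If $r=1$, a point transformation makes the equation linear. If $r=2$, then $f$ is linear.

*Proof.* Use the weight $(\lambda,0)$ with $\lambda$ regular. By Lemma 4, $L$ raises this weight by exactly $h(\lambda)$, while $f''$ has weight at most $h(\lambda)$. So $\Gamma$ has weight at most $0$. The same holds for $(0,\lambda)$. By (3), $\Gamma=\gamma\,du\otimes du$ for some $\gamma\in K$.

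If $r=2$, the coefficient of $dp\otimes dp$ in $(\star)$ is $2\gamma$. Hence $\Gamma=0$ and $f''=0$.

If $r=1$, the terms of $(\star)$ with second factor $du_a$, $a\ne0$, give
$$df_a=f_a\big(S^a(\gamma)\,du_a-\gamma\,du\big).$$
For $a\ne0$ in the stencil, $f_a$ therefore depends only on $t,u,u_a$, and so does $\gamma=-\partial_uf_a/f_a$. There are two different such $a$, so $\gamma=\gamma(t,u)$. Solve $\varphi_{uu}=\gamma\varphi_u$ with $\varphi_u\ne0$, and apply Lemma 3. ∎

### 3.3 The leading part of a symmetry

If $r=2$, the involution $p\mapsto-p$ anticommutes with $D$. So the even and odd parts of a symmetry are symmetries, and we may assume that $g$ is even or odd.

Let $w(\lambda)$ be the maximum of $0$ and the $\lambda$-weights of the terms of $dg$. This function is continuous and piecewise linear. The operator $E$ raises weights on $\Omega$ by at most $w(\lambda)$. Call $\lambda$ *admissible* if it is regular, $w(\lambda)>0$, and $w$ is linear near $\lambda$.

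**Lemma 8.** At an admissible $\lambda\in C_a$, the leading part $\beta$ of $E$ on $\Omega$ is a $K$-linear bijection commuting with shifts and with $\delta$. Moreover
$$\beta\,du=\mu\,\delta^jdu,$$
where $0\le j<r$ and $\mu=\phi S^b$ is a monomial commuting with $\alpha$.

*Proof.* The action of $E$ on coefficients has weight $0$, so $\beta$ is $K$-linear. It commutes with shifts because $E$ does, and with $\delta$ because $[D,E]\in kD$.

On $C_a$ the term $S^b\delta^jdu$ has weight $\lambda\cdot(b+ja/r)$. By admissibility, all leading terms of $dg$ have the same vector $b+ja/r$. So $\beta\,du=\sum_{j<r}\mu_j\delta^jdu$, where each $\mu_j$ is a monomial or zero. The relation $\beta\delta^rdu=\delta^r\beta\,du$ shows that each $\mu_j$ commutes with $\alpha$.

Suppose $r=2$ and both $\mu_j$ are nonzero. Then $\mu_1^{-1}\mu_0=\psi S^{a/2}$, and $\psi\ne0$ is odd in the velocities. Commutation with $\alpha$ gives $S^a\psi/\psi=S^{a/2}f_a/f_a$, which does not involve velocities. So the finite set $\{n:\partial\psi/\partial p_n\ne0\}$ is invariant under translation by $a$, and is therefore empty. This contradicts oddness.

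Thus exactly one $\mu_j$ is nonzero. It follows that $\beta$ permutes the basis forms up to nonzero factors. ∎

When $h(\lambda_3)\ge\max(h(\lambda_1),h(\lambda_2))$, the operator $B$ raises weights on $M$ by at most $w(\lambda_3)$. This applies at all resonant points. There, $\tilde Y-Y$ has weight $0$ if $r=1$, and weight less than $w(\lambda_3)$ if $r=2$.

**Lemma 9.** Either $(\star)$ has a solution in $M$, or $w=0$ on $U$, or $w=h/r$ on $U$.

*Proof.* It suffices to verify the hypotheses of Lemma 2 at one resonant point. Since the weights there are discrete, repeated use of Lemma 2 gives a $\boldsymbol\lambda$-finite formal solution, and Lemma 6 applies. Injectivity of $L_0$ follows from Lemma 4.

*Case 1: at some admissible $\lambda$, the vectors $a$ and $b$ are independent.* Take $\lambda$ rational. Choose a small rational $\nu$ with $\nu\cdot a=0$ and $\nu\cdot b<0$. Then $(\lambda,\nu)$ is resonant of type I, and $w(\lambda_1)>\max(w(\lambda_2),w(\lambda_3))$. So $Y$ and $\tilde Y$ both have leading part $\beta_1$. This is a bijection commuting with $L_0$, hence is injective on $M/L_0M$.

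*Case 2: $b$ is a multiple of $a$ at every admissible point.* Then $w/h$ takes finitely many rational values on a dense subset of the connected set $U$. So $w=\kappa h/r$ on $U$ for a rational constant $\kappa\ge0$. Assume $\kappa\ne0,1$. Every regular point is then admissible, with $b=(\kappa-j)a/r$.

Choose an integer $q>0$ such that $r$ divides both $q$ and $\kappa q$. Then $\mu^q\alpha^{-(\kappa-j)q/r}$ is a nonzero function commuting with $\alpha$. It is invariant under $S^a$, so it belongs to $k$. Consequently $\beta^q=c\,\delta^{\kappa q}$ with $c\in k^\times$.

Take a point of type II, and let $\alpha,\mu,j$ refer to $\lambda_3$. Put $\delta_3=\delta_1+\delta_2$ and $\beta_3=\mu\delta_3^j$. The leading parts are
$$L_0=\delta_3^r-\alpha,\qquad Y_0=\beta_1+\beta_2-\beta_3.$$
All these operators commute. On $M/L_0M$ we have $\beta_i^q=c_i\delta_i^{\kappa q}$ for $i=1,2,3$, with $c_i\in k^\times$.

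Form the product of $\epsilon_1\beta_1+\epsilon_2\beta_2-\epsilon_3\beta_3$ over all $q$-th roots of unity $\epsilon_1,\epsilon_2,\epsilon_3$. It is a multiple of $Y_0$ and a polynomial in the $\beta_i^q$. So it acts on $M/L_0M$ as $R=R(\delta_1,\delta_2)$, for a homogeneous polynomial $R\in k[x,y]$. This polynomial is nonzero. Indeed, it is a product of algebraic functions
$$c_1'x^\kappa+c_2'y^\kappa-c_3'(x+y)^\kappa,\qquad c_3'\ne0,$$
and none of these is killed by $\partial_x\partial_y$, since $\kappa\ne0,1$.

It remains to show that $R$ is injective on $M/L_0M$. For any $(\nu_1,\nu_2)$, regrade $M$ by giving $du_n$ and $dp_n$ in the $i$-th factor the degrees $\nu_i\cdot n$ and $\nu_i\cdot(n+a_i/2)$. Then $\delta_1,\delta_2,\alpha$ are homogeneous bijections. Choosing different degrees for $\delta_1$ and $\delta_2$ shows that $R$ is injective on $M$.

By (4), we can instead give $\delta_1^r$ and $\delta_2^r$ one degree and $\alpha$ another. Then $M/RM$ is graded. On it, $L_0$ is a sum of two homogeneous maps of different degrees, one of which is bijective. So $L_0$ is injective on $M/RM$.

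Now suppose $RP=L_0Q$. Then $Q=RT$ for some $T$, and cancelling $R$ gives $P=L_0T$. ∎

### 3.4 Proofs of the lattice results

*Proof of Theorem A.* Suppose the equation is not linearizable. By Lemmas 7 and 9, either $w=0$ or $w=h$ on $U$. In the first case $g=\psi(t,u)$, by (3).

In the second case, fix a regular $\lambda$. There $\mu\alpha^{-1}$ is a function commuting with $\alpha$, so $\mu=\tau\alpha$ with $\tau\in k$. The function $g-\tau f$ has $w(\lambda)<h(\lambda)$. Applying Lemma 9 to it gives $g-\tau f=\psi(t,u)$. ∎

*Proof of Theorem B.* By Lemmas 7 and 9, either $w=0$ or $w=h/2$ on $U$. If $dp_n$ occurs in $dg$, then $\lambda\cdot n\le0$ on $U$, so $n=0$. This term is then a leading term. By Lemma 8 its coefficient commutes with $\alpha$, and so is constant.

Hence $g=c_0p+F([u])$, and $F$ is a symmetry. The terms quadratic in the velocities in $D^2F=AF$ give $F''=0$. Applying (1) to $F$ gives $Yf''=0$.

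Suppose $F$ involves some $u_n$ with $n\ne0$. Choose $\lambda$ so that $\lambda\cdot n$ has a positive maximum $e$ on the stencil of $F$, attained only once. Give $du_n$ and $dp_n$ degree $\lambda\cdot n$ in both factors. Then $E$ raises degrees by at most $e$, while $B$ has a bijective leading part of degree $2e$. So $Y$ is injective and $f''=0$, a contradiction. Therefore $F=c_1u+c_2$. ∎

*Proof of the Corollary.* By Noether's theorem in Hamiltonian form, $(\delta\rho/\delta p,\,-\delta\rho/\delta u)$ solves the linearization of $\dot u=p$, $\dot p=f$. By Theorem B,
$$\frac{\delta\rho}{\delta p}=c_0p+c_1u+c_2,\qquad \frac{\delta\rho}{\delta u}=-c_0f-c_1p.$$
Symmetry of the second variation gives $c_1=0$. So $\rho-c_0(\frac12p^2+W)-c_2p$ has vanishing variational derivatives. By the homotopy formula [15], it is a constant plus a difference divergence. ∎

## 4. Partial differential equations

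Grade $\Omega^{\otimes s}$ by total differential order. Let $\sigma(T)\in K[\xi_1,\dots,\xi_s]$ be the principal symbol of $T$, where each $\xi_i$ is now a vector of $d$ variables. For a form $c$ of degree at least $2$, put
$$G_c^{(s)}=\sum_ic(\xi_i)-c\Big(\sum_i\xi_i\Big),\qquad G_c(\xi,\eta)=G_c^{(2)}(\xi,\eta).$$
These polynomials are nonzero for $s\ge2$. By (2), $\sigma(LT)=G_a^{(s)}\sigma(T)$. In particular **$L$ is injective for $s\ge2$**.

Until the final proof, assume that $g$ has order $n\ge2$ and that its principal symbol $b$ is not a $K$-multiple of $a$. Both $Y$ and $\tilde Y$ multiply principal symbols by $G_b^{(s)}$. Divisibility and coprimality may be checked over the algebraic closure of $K$, and we do so.

### 4.1 Coprimality

**Lemma 10.** Either $G_a$ and $G_b$ are coprime, or all of the following hold:

- $a=\ell^{m-1}\ell'$ for independent linear forms $\ell,\ell'$;
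- $\gcd(G_a,G_b)=q:=\ell(\xi)^2+\ell(\xi)\ell(\eta)+\ell(\eta)^2$;
- $G_a^{(3)}$ and $G_b^{(3)}$ are coprime.

*Proof.* Let $H$ be an irreducible common factor. It is homogeneous. The part of $G_a$ of lowest degree in $\eta$ is $-\eta\cdot\nabla a(\xi)$, and likewise for $b$.

*Step 1: $H(\xi,0)\ne0$.* Suppose not. Then the lowest part of $H$ is linear in $\eta$, and it divides both $\eta\cdot\nabla a$ and $\eta\cdot\nabla b$. So the two gradients are parallel. By Euler's identity, $b^m/a^n$ is constant. Thus, up to scalars, $a=c^{m'}$ and $b=c^{n'}$ for a form $c$, with $m'\ne n'$.

On $\{H=0\}$, the point $(c(\xi):c(\eta):c(\xi+\eta))$ lies on two distinct irreducible Fermat curves. It is therefore constant, and equal to its value $(1:0:1)$ at $\eta=0$. Hence $H$ divides $c(\eta)$. So $H$ depends only on $\eta$, and it is linear. Since it divides $\eta\cdot\nabla a$, the form $a$ is a multiple of $H^m$. This is excluded by hypothesis.

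*Step 2: $a=\ell^{m-1}\ell'$ with $m\ge3$.* By Step 1, $G_a$ is reducible, because $G_a(\xi,0)=0$. Also, the nonconstant form $H(\xi,0)$ divides all partial derivatives of $a$. So $a$ has an irreducible factor of some multiplicity $i$, with $2\le i\le m-1$. If $i=m-1$, we are done.

Suppose $j=m-i\ge2$. Restrict $\xi$ and $\eta$ to a generic plane, with coordinates in which $a=x^iy^j+O(x^{i+1})$. Take the terms of lowest degree in the $x$-variables in a factorization of $G_a$. This shows that $G_{a_0}$ is reducible, where $a_0=x^iy^j$.

Write $\xi=(x_1,y_1)$ and $\eta=(x_2,y_2)$. Then $G_{a_0}=0$ is a curve of bidegree $(i,j)$ in $\mathbb P^1\times\mathbb P^1$, with coordinates $(x_1:x_2)$ and $(y_1:y_2)$. It contains no fibre of either projection, because $z_1^e$, $z_2^e$ and $(z_1+z_2)^e$ are linearly independent for $e\ge2$.

At a singular point, $\nabla a_0(\xi)=\nabla a_0(\eta)=\nabla a_0(\xi+\eta)$. If this gradient were zero, each of the three vectors would have a zero coordinate. That forces $x_1=x_2=0$ or $y_1=y_2=0$, which is impossible. A nonzero gradient determines $x:y$. So $\eta=z\xi$ with $z^{m-1}=(1+z)^{m-1}=1$. Then $|z|=|1+z|=1$, so $z=e^{\pm2\pi\sqrt{-1}/3}$ and $6$ divides $m-1$.

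Thus there are at most two singular points, and none if $m<7$. They are nodes: the Hessian in $\eta$ is $(z^{-1}-(1+z)^{-1})a_0''(\xi)$, which is nondegenerate.

A splitting into curves of bidegrees $(i_1,j_1)$ and $(i_2,j_2)$ would have all four entries positive. It would give $i_1j_2+i_2j_1\ge m-2$ nodes. Since $m\ge4$, this is a contradiction.

*Step 3.* Put $x=\ell$ and $y=\ell'$. Then
$$G_a^{(s)}=\sum_iy_i\big(x_i^{m-1}-(x_1+\dots+x_s)^{m-1}\big).$$
For $s=2$, the coefficients of $y_1$ and $y_2$ have simple roots, and their common roots are roots of $q$. So their greatest common divisor divides $q$. The remaining factor of $G_a$ is primitive and linear in the $y_i$, hence irreducible. It vanishes at $\eta=0$, so by Step 1 it does not divide $G_b$. Thus $\gcd(G_a,G_b)$ divides $q$. By symmetry in $\xi,\eta$, it equals $q$.

For $s=3$, the three coefficients have only finitely many common zeros in $\mathbb P^2$. So $G_a^{(3)}$ is irreducible. If it divided $G_b^{(3)}$, setting $\xi_3=0$ would give $G_a\mid G_b$. This is false, since $m>2=\deg q$. ∎

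### 4.2 Solving the Hessian equation

**Lemma 11.** Equation $(\star)$ has a symmetric solution.

*Proof.* Choose a symmetric $T$ for which $P=f''+LT$ has least order, and suppose $P\ne0$. Put $Q=g''+YT$. Since $\tilde YP=LQ$, we can define
$$R=\sigma(P)/G_a=\sigma(Q)/G_b.$$
It suffices to show that $R$ is a polynomial, because we could then lower the order of $P$. This is immediate if $G_a$ and $G_b$ are coprime. In the other case of Lemma 10, $R=\gamma/q$ for a polynomial $\gamma$.

For symmetric bilinear operators put
$$\{P,Q\}=\sum_{\rm cyclic}\Big(P(Q(v_1,v_2),v_3)-Q(P(v_1,v_2),v_3)\Big).$$
Let $I=L\,\Omega^{\otimes3}+\tilde Y\,\Omega^{\otimes3}$. Varying the symmetry condition three times gives
$$\{f'',g''\}=Lg'''-\tilde Yf'''\in I.$$
Modulo $I$, the Leibniz rule and (1) give
$$\{LT,g''\}\equiv-\{T,Lg''\}=\{\tilde Yf'',T\}\equiv-\{f'',YT\}.$$
The same computation with $(LT,YT)$ in place of $(f'',g'')$ gives $\{LT,YT\}\equiv0$. Hence $\{P,Q\}\in I$.

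The principal symbol of any element $LT_1+\tilde YT_2$ of $I$ lies in the ideal $(G_a^{(3)},G_b^{(3)})$. Indeed, if the leading parts of the two summands cancel, coprimality lets us lower both orders by passing to $(T_1+YT_3,\ T_2-LT_3)$ for a suitable $T_3$.

For a symmetric function $F(\xi,\eta)$ and $\{i,j,l\}=\{1,2,3\}$, write
$$F_i=F(\xi_j,\xi_l),\qquad \hat F_i=F(\xi_j+\xi_l,\xi_i).$$
Then $G_c^{(3)}=G_{c,i}+\hat G_{c,i}$. So the symbol of $\{P,Q\}$ in order $\operatorname{ord}P+\operatorname{ord}Q$ is
$$G_a^{(3)}\sum_i\hat R_i\,\sigma(Q)_i-G_b^{(3)}\sum_i\hat R_i\,\sigma(P)_i .$$
It lies in the ideal above. Clearing denominators and using coprimality, we obtain polynomials $Z,N$ with
$$\hat q_1\hat q_2\hat q_3\Big(Z+\sum_i\hat R_i\,\sigma(P)_i\Big)=G_a^{(3)}N.$$

Let $\omega$ be a primitive cube root of unity, and put $x_i=\ell(\xi_i)$. Restrict to the hyperplane $x_3=\omega(x_1+x_2)$. There $\hat q_3=\hat G_{a,3}=0$. Multiply by $q_3$ and cancel $G_{a,3}$ to get
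$$\hat q_1\hat q_2\,\hat\gamma_3\gamma_3=q_3N.$$
Restrict further to $x_2=\omega x_1$, so that $x_3=-x_1$. Then $q_3=0$, while $\hat q_1=-2\omega x_1^2$ and $\hat q_2=\omega^2x_1^2$. So
$$\gamma(\xi_1+\xi_2,\xi_3)\,\gamma(\xi_1,\xi_2)=0$$
on this linear subspace, and one of the two factors vanishes identically there. Each of the two argument pairs ranges over the whole hyperplane $\ell(\eta)=\omega\ell(\xi)$. So $\gamma$ vanishes on that hyperplane, for both choices of $\omega$. Therefore $q\mid\gamma$. ∎

### 4.3 The contact transformation

**Lemma 12.** If $(\star)$ has a symmetric solution, a contact transformation preserving $t$ makes the equation linear.

*Proof.* *Order.* Let $e$ be the order of $\Gamma$ in its second argument. By (2),
$$[\Gamma(v,\cdot),A]=-f''(v,\cdot)-\dot\Gamma(v,\cdot)-\Gamma(Av,\cdot).$$
The right side has order at most $\max(m,e)$. Let $s(\xi,\eta)$ be the part of the full symbol of $\Gamma$ that has degree $e$ in $\eta$ and, subject to that, highest degree in $\xi$. In the symbol of order $e+m-1$ of the commutator, the terms with most derivatives of $v$ are $-(\xi\cdot\nabla a(\eta))\,s(\xi,\eta)$. This is nonzero if $\Gamma\ne0$. Hence $e\le1$, and
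$$\Gamma(v,w)=\theta^i(v)D_iw+\theta^0(v)w$$
for some $\theta^0,\dots,\theta^d\in\Omega$. Repeated indices are summed from $1$ to $d$.

*Flatness.* Put $C(v,w,z)=\Gamma'[v](w,z)+\Gamma(v,\Gamma(w,z))$, where $\Gamma'[v]$ denotes variation of the coefficients in the direction $v$. Varying $(\star)$ and using the Leibniz rule gives
$$LC=-f'''-\sum_{\rm cyclic}\Gamma(f''(v,w),z).$$
The right side is totally symmetric and $L$ is injective, so $C$ is totally symmetric. Symmetry in $v,w$ says that
$$d\theta^\nu+\theta^j\wedge D_j\theta^\nu=0,\qquad \nu=0,\dots,d. \tag{5}$$

*Coordinates.* Treat $t$ as a parameter. The full exterior derivative on jet space is $\mathbf d=d+\mathbf dx^j\wedge D_j$, and $du=\mathbf du-u_j\,\mathbf dx^j$ is the contact form. Put $e^i=\mathbf dx^i-\theta^i$. By (5), $\mathbf d\theta^\nu=e^j\wedge D_j\theta^\nu$.

These forms live on a jet space of finite order. By the Frobenius theorem, the $e^i$ have the same span as the differentials $\mathbf dX^i$ of some functions $X^1,\dots,X^d$. The form $\theta^0$ is closed on the leaves $X=\text{const}$. So on the leaves $\theta^0=\mathbf d\log\mu$ for some function $\mu\ne0$. On the leaves we also have
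$$\mathbf d(\mu\,du)=\mu\,(\theta^0\wedge du+\theta^i\wedge du_i)=0,$$
because $\Gamma$ is symmetric. Hence there are functions $V,P_i$ with
$$\mu\,du=\mathbf dV-P_i\,\mathbf dX^i.$$

Wedge this form with the $d$-th power of its differential. We find that $\mathbf dV\wedge\bigwedge_i(\mathbf dX^i\wedge\mathbf dP_i)$ is a nonzero multiple of the volume form in the variables $(x,u,\nabla u)$. So $X,V,P$ are independent functions of these variables, and they define a contact transformation $\Phi$. The matrix $(D_jX^i)$ is invertible, since $\mathbf dX^i=(D_jX^i)e^j$. So $\Phi$ locally takes graphs to graphs.

By construction, $d+\theta^iD_i$ sends $X$ to $0$, $V$ to $\mu\,du$, and $\mu$ to $\mu\theta^0$. This operator is therefore variation at fixed $X$. Consequently $\Phi'w=\mu w$ and
$$\Phi''(v,w)=\mu\,\theta^0(v)w+\mu\,\theta^i(v)D_iw=\Phi'\,\Gamma(v,w).$$
Lemma 3 completes the proof. ∎

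*Proof of Theorem C.* Part 1 follows from Lemmas 11 and 12.

For part 2, let $g$ be a symmetry with principal symbol $ca$, where $c\in K$. Varying the symmetry condition gives $\dot B-E(A)=[A,B]$. The left side has order at most $m$. So the symbol of order $2m-1$ on the right vanishes:
$$a\sum_i\frac{\partial a}{\partial\xi_i}\,D_ic=0.$$
By the independence hypothesis, all $D_ic$ vanish, so $c=\tau(t)$. The function $g-\tau f$ has order less than $m$ and satisfies (1). If its order were at least $2$, Lemmas 11 and 12 would make the equation linear. So its order is at most $1$. ∎

## References

1. L. Peng, P. E. Hydon, Transformations, symmetries and Noether theorems for differential-difference equations, *Proc. R. Soc. A* 478 (2022), 20210944.
2. R. Yamilov, Symmetries as integrability criteria for differential difference equations, *J. Phys. A* 39 (2006), R541.
3. J. A. Sanders, J. P. Wang, On the integrability of homogeneous scalar evolution equations, *J. Differential Equations* 147 (1998), 410.
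4. A. V. Mikhailov, V. S. Novikov, J. P. Wang, Perturbative symmetry approach for differential-difference equations, arXiv:2108.11837.
5. A. V. Mikhailov, R. I. Yamilov, Towards classification of (2+1)-dimensional integrable equations. Integrability conditions I, *J. Phys. A* 31 (1998), 6707.
6. Article on symmetries of nonlinear evolution equations in arbitrary dimensions, doi:10.1007/BF00399757.
7. R. Bryant, P. Griffiths, D. Grossman, *Exterior Differential Systems and Euler–Lagrange Partial Differential Equations*, Chapter 4, arXiv:math/0207039.
8. I. M. Anderson, C. G. Torre, Classification of local generalized symmetries for the vacuum Einstein equations, *Comm. Math. Phys.* 176 (1996), 479.
9. V. E. Zakharov, E. I. Schulman, Degenerative dispersion laws, motion invariants and kinetic equations, *Physica D* 1 (1980), 192.
10. S. Coleman, J. Mandula, All possible symmetries of the S matrix, *Phys. Rev.* 159 (1967), 1251.
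11. N. Shiraishi, H. Tasaki, The $S=\frac12$ XY and XYZ models on the two or higher dimensional hypercubic lattice do not possess nontrivial local conserved quantities, arXiv:2412.18504.
12. S. Y. Lou, X. Hao, M. Jia, Deformation conjecture: deforming lower dimensional integrable systems to higher dimensional ones by using conservation laws, arXiv:2211.06844.
13. F. Beukers, On a sequence of polynomials, *J. Pure Appl. Algebra* 117/118 (1997), 97.
14. G. C. Shephard, Decomposable convex polyhedra, *Mathematika* 10 (1963), 89.
15. P. E. Hydon, E. L. Mansfield, A variational complex for difference equations, *Found. Comput. Math.* 4 (2004), 187.
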